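\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\bP}{\mathbf P}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\tr}{tr}

\title{Hilbert functions of general abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(A,L)$ be a general complex abelian variety of dimension $g$ with a polarization of type $(1,\dots,1,d)$. We prove that the map $\Sym^kH^0(A,L)\to H^0(A,L^k)$ is surjective once $d$ exceeds the bound imposed by counting dimensions by a factor which is quasi-polynomial in $g$ and $k$. We prove a companion statement for injectivity. As an application, when $\log d\geq Cg^{2/3}\log^2g$ these maps have maximal rank for all $k$, with at most one exception. The proofs use degenerations to semi-abelian varieties of small toric rank.
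\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $g$ and $d$, and consider a general complex abelian variety $A$ of dimension $g$ with an ample line bundle $L$ of type $(1,\dots,1,d)$. The Hilbert function of the image of $A$ in $\bP^{d-1}$ is given by the ranks of the multiplication maps
\begin{equation*}\tag{*}
  \mu_k\colon\Sym^kH^0(A,L)\longrightarrow H^0(A,L^k),\qquad k\geq2.
\end{equation*}
The maximal rank problem asks when $\mu_k$ is injective and when it is surjective. The source of $\mu_k$ has dimension $d\prod_{j=2}^k(d+j-1)/j$ and the target has dimension $k^gd$. Each factor in the product lies between $d/k$ and $d$, so
\begin{equation*}\tag{**}
  \begin{aligned}
  \mu_k\text{ surjective}&\implies d\geq k^{g/(k-1)},\\
  \mu_k\text{ injective}&\implies d\leq k^{g/(k-1)+1}.
  \end{aligned}
\end{equation*}

Surjectivity is understood for $k=2$. After work of Iyer~\cite{Iye} and Hwang--To~\cite{HT}, Ito~\cite[Theorem~1.3]{Ito} proved a conjecture of Fuentes Garc\'ia~\cite{FG}: the bundle $L$ is projectively normal if and only if $d\geq2^{g+1}-1$. In that range every $\mu_k$ is surjective. Below it, Debarre, Hulek and Spandaw~\cite[Corollary~25]{DHS} showed that $L$ is very ample for $d>2^g$, which gives surjectivity for sufficiently large $k$. On the other hand, (**) suggests that $\mu_3$ should be surjective as soon as $d$ is roughly $3^{g/2}$, that $\mu_4$ should be surjective as soon as $d$ is roughly $4^{g/3}$, and so on. We know of no earlier result, valid in all dimensions, which reaches the predicted exponent for any $k\geq3$. For general curves the maximal rank problem was solved by Larson~\cite{Lar}.

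In this paper we show that (**) gives the correct threshold, up to errors of lower order which we control uniformly in $k$. Logarithms without a subscript are in base $2$, and $C$ denotes an absolute constant.

\begin{thmA}
  The map $\mu_k$ is surjective if
  \[ \log_kd\geq\frac g{k-1}+C\log(gk). \]
\end{thmA}

This is proved as Theorem~\ref{thm:surj}. For fixed $k$, the bound on $d$ is optimal up to a factor which is polynomial in $g$.

\begin{thmB}
  The map $\mu_k$ is injective if
  \[ \log_kd\leq\frac g{k-1}-C\Big(\log(gk)+\sqrt{\log(gk)\log d}\,\Big). \]
\end{thmB}

This is proved as Theorem~\ref{thm:inj}.

Our main application is to the whole Hilbert function. When $d$ is not too small, the gap between Theorems~A and~B has room for only one value of $k$.

\begin{thmC}
  If $g\geq2$ and $\log d\geq Cg^{2/3}\log^2g$, then $\mu_k$ has maximal rank for every $k$, with at most one exception.
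\end{thmC}

This is Theorem~\ref{thm:maxrank}. For $d=\lfloor y^g\rfloor$ and large $g$ there is no exception, provided that $y>1$ is not one of the numbers $k^{1/(k-1)}$ (Corollary~\ref{cor:exp}). In~\S\ref{sec:app} we also treat much smaller $d$, down to $\log d$ a power of $\log g$. There we compute the Castelnuovo--Mumford regularity of $A$, and we find the asymptotics of the least degree of a hypersurface containing it.

We do not decide what happens between the bounds of Theorems~A and~B. Maximal rank can fail in small cases: an abelian surface of type $(1,5)$ lies on three independent quintics~\cite{Man}, where the dimension count predicts one.

The proofs start from a degeneration of $A$ to an extension of a product of elliptic curves by a torus of small rank. Theta functions are expanded along the torus, with coefficients on the abelian part, and a quadratic form selects the dominant terms. Expansions of this kind appear in~\cite{DHS}, and in non-Archimedean form in~\cite{BL} and~\cite[\S4]{FRSS}; we prove the complex statement that we need. The use of dominant terms to bound the rank of a multiplication map is in the spirit of the tropical independence of Jensen and Payne~\cite{JP}. We arrive at a problem about sums in $\Z/w$, which we treat by a random choice in the style of Erd\H os and R\'enyi~\cite{ER}. For Theorem~A this produces half of the required rank, and the Heisenberg group supplies the rest, through a linear version of a squaring argument of Rogers~\cite{Rog}. For Theorem~B we choose the degeneration of each elliptic factor adaptively.

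\subsection{Notation}
We work over $\C$, and $k\geq2$ is an integer. We put $\ell=\log(gk)$, so $\ell\geq1$. The constants $C$ and those implicit in $O(\cdot)$ are absolute, and may change from one statement to the next. The standard basis of $\Z^r$ is $\be_1,\dots,\be_r$, and $e_m$ is the elementary symmetric polynomial of degree $m$ in $k$ variables.

A \emph{tuple} in $\Z^r$ is a sequence $u=(u_1,\dots,u_k)$ of $k$ vectors of $\Z^r$, called its entries. Its \emph{sum} is $|u|=u_1+\dots+u_k$. When we speak of a set of tuples, we identify tuples which differ by a permutation of the entries.

The moduli space of polarized abelian varieties of a given type is irreducible~\cite[Chapter~8]{BiL}. The rank of $\mu_k$ is unchanged by translating $L$, and is lower semicontinuous in families. Hence injectivity or surjectivity of $\mu_k$ for general $(A,L)$ can be checked on one example.

\section{Degenerations of theta functions}\label{sec:degen}

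This section reduces the study of $\mu_k$ to the study of products of translates of one theta function on a power of an elliptic curve. We use $k=2$ as a running example.

\subsection{Products of translates}
For $|q|<1$ and $z\in\C^\times$, set
\[ \vartheta(z)=\sum_{m\in\Z}q^{m(m-1)/2}z^m. \]
If $q\neq0$ then $\vartheta(qz)=z^{-1}\vartheta(z)$, and if $q=0$ then $\vartheta(z)=1+z$. Let $n\geq0$, let $T=(\C^\times)^n$, and put $\Theta(z)=\prod_i\vartheta(z_i)$ for $z\in T$. To a homomorphism $b=(b_1,\dots,b_n)\colon\Z^r\to T$ and a tuple $u$ in $\Z^r$ we attach the function
\[ F_u(z)=\prod_{j=1}^k\Theta\big(b(u_j)z\big). \]

Suppose that $q\neq0$. For $\gamma\in T$, let $H(\gamma)$ be the space of holomorphic functions $F$ on $T$ such that
\[ F(z_1,\dots,qz_i,\dots,z_n)=\gamma_i^{-1}z_i^{-k}F(z)\qquad(1\leq i\leq n). \]
This space has dimension $k^n$, and the Laurent coefficients of the monomials $z^f$ with $f\in\{0,\dots,k-1\}^n$ are coordinates on it. We have $F_u\in H(b(|u|))$.

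\begin{defn}\label{def:rank}
  Let $S$ be a finite set of tuples in $\Z^r$ with the same sum. Form the matrix whose entry in position $(u,f)\in S\times\{0,\dots,k-1\}^n$ is the coefficient of $z^f$ in $F_u$. The \emph{generic rank} $\rho_n(S)$ is the maximum of the rank of this matrix over all $|q|<1$ and $b\in\Hom(\Z^r,T)$.
\end{defn}

The matrix depends holomorphically on $(q,b)$, so the maximum is attained on a dense open set. For $q\neq0$ its rank is the dimension of the span of the $F_u$. For $q=0$ its entries are
\begin{equation}\label{eq:q0}
  \prod_{i=1}^ne_{f(i)}\big(b_i(u_1),\dots,b_i(u_k)\big).
\end{equation}
We will evaluate these in the following limit.

\begin{lem}\label{lem:leading}
  Let $\alpha,y\colon\Z^r\to\Z$ be linear, let $\zeta\in\C^\times$, and let $\chi_s(v)=s^{\alpha(v)}\zeta^{y(v)}$ for $s>0$. Let $u$ be a tuple with $\alpha(u_1)\geq\dots\geq\alpha(u_k)$, and let $0\leq m<k$. If $m=0$ or $\alpha(u_m)>\alpha(u_{m+1})$, then
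  \[ \lim_{s\to\infty}s^{-\alpha(u_1+\dots+u_m)}\,e_m\big(\chi_s(u_1),\dots,\chi_s(u_k)\big)=\zeta^{y(u_1+\dots+u_m)}. \]
\end{lem}

\begin{proof}
  The monomial in the first $m$ variables is the only term of $e_m$ in which the exponent of $s$ is maximal.
\end{proof}

\subsection{The degeneration}
Write $g=r+n$ with $r\geq1$ and $n\geq0$. Let $\Lambda\subset\Z^r$ be a subgroup with $\Z^r/\Lambda\cong\Z/d$, and let $Q$ be a positive-definite quadratic form on $\R^r$. For a tuple $u$ we put
\begin{equation}\label{eq:var}
  \begin{split}
  \var(u)&=\sum_jQ(u_j)-\frac{Q(|u|)}k\\
  &=\frac1k\sum_{i<j}Q(u_i-u_j)=\min_{x\in\R^r}\sum_jQ(u_j-x).
  \end{split}
\end{equation}
The minimum is attained at $x=|u|/k$.

\begin{defn}
  A tuple $u$ is \emph{minimal} if $\var(u)\leq\var(u')$ whenever $u'_j\equiv u_j\pmod\Lambda$ for all $j$. It is \emph{strictly minimal} if, in addition, equality holds only when $u'_j-u_j$ is independent of $j$.
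\end{defn}

There are finitely many minimal tuples with a given sum.

\begin{eg}
  Take $k=2$, $r=1$ and $\Lambda=d\Z$. Then $(u_1,u_2)$ is minimal when $|u_1-u_2|\leq d/2$, and strictly minimal when $|u_1-u_2|<d/2$.
\end{eg}

\begin{prop}\label{prop:criterion}
  Let $(A,L)$ be general of dimension $g=r+n$ and type $(1,\dots,1,d)$.
  \begin{enumerate}
  \item Suppose that for each $c\in\Z^r$ there is a set $S_c$ of strictly minimal tuples with sum $c$ such that $\rho_n(S_c)=k^n$. Then $\mu_k$ is surjective.
  \item Suppose that for each $c\in\Z^r$ the set $S_c$ of all minimal tuples with sum $c$ satisfies $\rho_n(S_c)=\#S_c$. Then $\mu_k$ is injective.
  \end{enumerate}
\end{prop}

\begin{proof}
  Let $R$ be a set of representatives for $\Z^r/k\Lambda$. It has $k^rd$ elements. Fix $q\neq0$ and $b$ at which $\rho_n(S_c)$ is attained for every $c\in R$. For a coset $a\in\Z^r/\Lambda$ and a small real number $t>0$, define
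  \[ \theta_a(x,z)=\sum_{v\in a}t^{Q(v)}x^v\,\Theta\big(b(v)z\big),\qquad(x,z)\in(\C^\times)^r\times T. \]
  Write $q=e^{2\pi i\tau_0}$ and $b(v)=e^{2\pi iMv}$ for an $n\times r$ matrix $M$, identify $Q$ with its Gram matrix, and set
  \[ \tau=\begin{pmatrix}\frac{\ln t}{\pi i}\,Q&M^{\mathsf T}\\ M&\tau_0I_n\end{pmatrix}. \]
  The imaginary part of $\tau$ is positive-definite for small $t$. In the variables $X=(x,e^{-\pi i\tau_0}z)$ we have $\theta_a=\sum_{m\in a\times\Z^n}e^{\pi i\,m^{\mathsf T}\tau m}X^m$. Thus the $\theta_a$ form the standard basis of the sections of an ample line bundle $L_t$ on
  \[ A_t=\C^g\big/\big(\Z^g+\tau(\Lambda\oplus\Z^n)\big). \]
  This bundle has type $(1,\dots,1,d)$, because $\Z^g/(\Lambda\oplus\Z^n)\cong\Z/d$.

  For cosets $\mathbf a=(a_1,\dots,a_k)$ we have
  \[ \theta_{a_1}\cdots\theta_{a_k}=\sum_{c\in\Z^r}t^{Q(c)/k}x^c\,G_{\mathbf a,c}(z),\qquad
     G_{\mathbf a,c}=\sum_{\substack{u_j\in a_j\\|u|=c}}t^{\var(u)}F_u. \]
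  Therefore the rank of $\mu_k$ for $(A_t,L_t)$ is at least the rank of the vectors $G_{\mathbf a}=(G_{\mathbf a,c})_{c\in R}$ in the space $H=\bigoplus_{c\in R}H(b(c))$. This space has dimension $k^gd$ and does not depend on $t$.

  Let $v(\mathbf a)$ be the least value of $\var(u)$ with $u_j\in a_j$. On compact subsets of $T$, the function $F_u$ is bounded by the exponential of a quadratic polynomial in $u$, while for fixed $|u|$ the function $\var(u)$ is a positive-definite quadratic form minus a constant. By dominated convergence,
  \begin{equation}\label{eq:limit}
    \lim_{t\to0}t^{-v(\mathbf a)}G_{\mathbf a}=\sum_uF_u,
  \end{equation}
  where $u$ runs over the ordered minimal tuples with $u_j\in a_j$ and $|u|\in R$, and $F_u$ is placed in the summand of $H$ indexed by $|u|$. Adding one element of $\Lambda$ to all entries of $u$ preserves minimality, and exactly one of the resulting tuples has its sum in $R$. In particular, the sum in~\eqref{eq:limit} is not empty.

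  In case~(1), let $c\in R$ and $u\in S_c$, and take $a_j=u_j+\Lambda$. Then the right side of~\eqref{eq:limit} is the single term $F_u$, and these terms span $H$. In case~(2), the $F_u$ with $u\in S_c$ and $c\in R$ are linearly independent in $H$. Each limit is a combination of them with positive coefficients, and different monomials in the $\theta_a$ involve disjoint sets of tuples. So the limits are linearly independent. In both cases the conclusion persists for small $t$.
\end{proof}

\subsection{A choice of lattice}
We now choose $\Lambda$ and $Q$ so that minimality can be controlled by a box of volume roughly $d$.

\begin{lem}\label{lem:lattice}
  Let $w_1,\dots,w_r$ be positive integers. One can choose $\Lambda$ and $Q$ so that the following hold.
  \begin{enumerate}
  \item Suppose that $d\geq w_1\cdots w_r$. If each difference $v$ of two entries of $u$ satisfies $|v_i|<w_i/2$ for all $i$, then $u$ is strictly minimal.
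  \item Suppose that $d\leq w_1\cdots w_r$. If $u$ is minimal with sum $c$, then each entry $v$ of $u$ satisfies $|v_i-c_i/k|\leq w_i/2+1$ for all $i$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $N_i=w_1\cdots w_{i-1}$, so that $N_1=1$, and let $\varphi_i(v)=\sum_{j\leq i}N_jv_j$. We take
  \[ \Lambda=\{v\in\Z^r:\varphi_r(v)\in d\Z\},\qquad Q=\sum_{i=1}^rK^i\varphi_i^2, \]
  with $K$ large in terms of $d$ and the $w_i$.

  In~(1) we have $|\varphi_i(v)|<N_{i+1}/2$ for all $i$. Let $v'\neq v$ be congruent to $v$ modulo $\Lambda$, and let $i$ be the largest index with $\varphi_i(v')\neq\varphi_i(v)$. Then $\varphi_i(v'-v)$ is a multiple of $d$ if $i=r$, and of $N_{i+1}$ if $i<r$. In either case $|\varphi_i(v')|>|\varphi_i(v)|$, so
  \[ Q(v')-Q(v)\geq K^i-\sum_{j<i}K^j\varphi_j(v)^2>0. \]
  Hence each $u_i-u_j$ is the unique shortest vector in its coset, and~(1) follows from the second expression in~\eqref{eq:var}.

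  In~(2), put $x=v-c/k$. The third expression in~\eqref{eq:var} shows that $Q(x)\leq Q(x\pm\lambda)$ for all $\lambda\in\Lambda$. For $i<r$, the vector $\lambda=w_i\be_i-\be_{i+1}$ has $\varphi_i(\lambda)=N_{i+1}$ and $\varphi_j(\lambda)=0$ for $j\neq i$. This gives $|\varphi_i(x)|\leq N_{i+1}/2$. The vector $\lambda=d\be_1$ gives $|\sum_jK^j\varphi_j(x)|\leq\frac d2\sum_jK^j$, so that $|\varphi_r(x)|\leq(N_{r+1}+1)/2$ for large $K$. Now use $x_i=(\varphi_i(x)-\varphi_{i-1}(x))/N_i$.
\end{proof}

\section{Sums over color classes}\label{sec:sums}

This section is independent of the previous one, and contains the two combinatorial estimates on which the exponent $g/(k-1)$ rests.

Let $\kappa,w\geq2$ be integers and let $\beta=(\beta_1,\dots,\beta_n)\in(\Z/w)^n$. A \emph{coloring} is a map $f\colon\{1,\dots,n\}\to\{0,\dots,\kappa-1\}$. We put
\[ \sigma_\beta(f)=\Big(\sum_{f(i)=\nu}\beta_i\Big)_{1\leq\nu\leq\kappa-1}\in(\Z/w)^{\kappa-1}. \]
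This vector also determines the sum for the color $0$. There are $\kappa^n$ colorings and $w^{\kappa-1}$ possible values. We will show that $\sigma_\beta$ can be made injective on half of the colorings when $w$ is a little larger than $\kappa^{n/(\kappa-1)}$, and surjective when $w$ is a little smaller.

\begin{eg}
  For two colors, $w=2^n$ and $\beta_i=2^{i-1}$, the map $\sigma_\beta$ is a bijection.
\end{eg}

Two colorings $f,f'$ define a graph $\Gamma(f,f')$ on the set of colors, with an edge from $f(i)$ to $f'(i)$ whenever these differ. If this graph has $j$ connected components, counting isolated vertices, then for uniformly random $\beta$ we have
\begin{equation}\label{eq:collision}
  \Pr\big[\sigma_\beta(f)=\sigma_\beta(f')\big]=w^{j-\kappa}.
\end{equation}
Indeed, consider the homomorphism which sends $\beta$ to the $\kappa$ differences between the color sums of $f$ and those of $f'$. A spanning forest shows that its image is the group of vectors whose coordinates add up to zero on each component.

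\subsection{Packing}

\begin{lem}\label{lem:packing}
  Let $\kappa=k$ and $n\geq1$. If $\log_kw\geq n/(k-1)+C\log k$, then there exists $\beta$ such that $\sigma_\beta$ takes at least $k^n/2$ values.
\end{lem}

\begin{proof}
  For a set $I$ of colors, write $n_I=\#f^{-1}(I)$. Let $C_1$ be a large constant, and call $f$ \emph{good} if
  \begin{equation}\label{eq:good}
    n_I\log p\leq(p-1)\Big(\frac n{k-1}+C_1\log k\Big)\log k
  \end{equation}
  for every set $I$ of $p\geq2$ colors. We first show that a uniformly random coloring is good with probability at least $3/4$.

  For $p=k$ the inequality always holds. Let $2\leq p<k$, and put $x=n/k$ and $m=\min(p,k-p)$. The function
  \[ \psi(p)=(p-1)\frac k{k-1}\log k-p\log p \]
  vanishes at $1$ and $k$, and $\psi''\leq-1/k$ between them. Hence $\psi(p)\geq(p-1)(k-p)/2k\geq m/8$. For $p\leq k/4$ we also have
  \[ \psi(p)\geq(p-1)\big(\log(k/p)-1\big)\geq\tfrac18\,p\log(ek/p). \]
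  Since $\log(ek/p)<4$ for $p>k/4$, it follows in all cases that
  \begin{equation}\label{eq:psi}
    \psi(p)\geq\tfrac1{32}\,m\log(ek/p).
  \end{equation}
  The binomial variable $n_I$ has mean $px$ and variance at most $mx$. If~\eqref{eq:good} fails, then $n_I>px+\Delta$, where
  \[ \Delta=\frac{x\psi(p)}{\log k}+C_1(p-1)\log k. \]
  By Bernstein's inequality, this has probability at most
  \[ \exp\Big(-\frac{\Delta^2}{2mx+\Delta}\Big)\leq\exp\Big(-\min\Big\{\frac{\Delta^2}{4mx},\frac\Delta2\Big\}\Big). \]
  Put $B_p=p\log(ek/p)$. We have $\Delta^2\geq4C_1x\psi(p)(p-1)$, so~\eqref{eq:psi} gives $\Delta^2/4mx\geq C_1B_p/64$. Also $\Delta/2\geq C_1B_p/8$. There are at most $2^{B_p}$ sets of $p$ colors, and $B_p\geq p$. For large $C_1$, the sum of these probabilities over all $I$ is therefore at most $1/4$.

  Now fix a good coloring $f$ and choose $\beta$ at random. Suppose that $\sigma_\beta(f')=\sigma_\beta(f)$ for some $f'\neq f$. Let $I$ be a component of $\Gamma(f,f')$ with $p\geq2$ vertices, and let $f''$ agree with $f'$ on $f^{-1}(I)$ and with $f$ elsewhere. Then $\sigma_\beta(f'')=\sigma_\beta(f)$, and $I$ is the only component of $\Gamma(f,f'')$ which is not a point. Given $I$, there are at most $p^{n_I}$ such colorings $f''$. Take $C=C_1+5$. By~\eqref{eq:collision} and~\eqref{eq:good}, the probability that $f'$ exists is at most
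  \[ \sum_Ip^{n_I}w^{1-p}\leq\sum_{p\geq2}k^p\,k^{-5(p-1)}\leq\frac14. \]
  Thus, for random $f$ and $\beta$, the coloring $f$ is alone in its fiber with probability at least $1/2$. Some $\beta$ does at least as well as the average.
\end{proof}

\subsection{Covering}

\begin{lem}\label{lem:covering}
  For all $\kappa,w\geq2$ there exist an integer
  \[ n\leq(\kappa-1)\log_\kappa w+C\kappa\log(\kappa\log w) \]
  and a vector $\beta\in(\Z/w)^n$ such that $\sigma_\beta$ is surjective.
\end{lem}

\begin{proof}
  We begin by covering half of the group. Take $n=\kappa x$ for an integer $x\geq3$, and put $M_x(p)=(px)!/(x!)^p$. Choose $f$ and $f'$ independently and uniformly among the $M_x(\kappa)$ colorings which use each color exactly $x$ times. Let $\pi$ be a partition of the colors into $j$ parts, of sizes $p_1,\dots,p_j$. The probability that no edge of $\Gamma(f,f')$ joins two different parts is
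  \[ P_x(\pi)=\frac{\prod_iM_x(p_i)}{M_x(\kappa)}=\frac{\prod_i(p_ix)!}{(\kappa x)!}. \]
  We need three estimates for these numbers.

  First, $1/P_x(\pi)$ counts the words with $p_ix$ copies of the letter $i$, so concatenation of words gives $P_x(\pi)\leq P_{x-2}(\pi)P_1(\pi)^2$. Second, $\log M_{x-2}(p)$ is convex in $p$ and vanishes at $p=1$, so
  \[ P_{x-2}(\pi)\leq M_{x-2}(\kappa)^{-(j-1)/(\kappa-1)}. \]
  Third, at most $1/P_1(\pi)$ partitions have the same part sizes as $\pi$, there are $\binom{\kappa-1}{j-1}$ lists of $j$ part sizes, and $\prod_ip_i!\leq(\kappa-j+1)!$. Summing over the partitions with $j$ parts, we get
  \[ \sum_\pi P_1(\pi)^2\leq\binom{\kappa-1}{j-1}\frac{(\kappa-j+1)!}{\kappa!}\leq1. \]

  Suppose that
  \begin{equation}\label{eq:enough}
    M_{x-2}(\kappa)\geq(2w)^{\kappa-1}.
  \end{equation}
  For random $\beta$, $f$ and $f'$, equation~\eqref{eq:collision} and the three estimates give
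  \[ \Pr\big[\sigma_\beta(f)=\sigma_\beta(f')\big]\leq\sum_{j\geq1}(2w)^{1-j}w^{j-\kappa}\leq2w^{1-\kappa}. \]
  Fix $\beta$ for which this bound holds. By the Cauchy--Schwarz inequality, $\sigma_\beta$ takes at least $w^{\kappa-1}/2$ values.

  To arrange~\eqref{eq:enough}, write $y=x-2$. The number $M_y(\kappa)$ is the largest of $\binom{\kappa y+\kappa-1}{\kappa-1}\leq(9y)^{\kappa-1}$ multinomial coefficients whose sum is $\kappa^{\kappa y}$. So it is enough that $\kappa^{\kappa y/(\kappa-1)}\geq18yw$, and this holds for
  \[ y=\Big\lceil\frac{\kappa-1}\kappa\log_\kappa w\Big\rceil+\lceil\log\log w\rceil+9. \]

  We finish by the argument of Rogers~\cite{Rog}. Let $X$ be the image of $\sigma_\beta$, and append to $\beta$ the coordinates of a vector $\beta'\in(\Z/w)^{\kappa-1}$. We may give all of the new indices the color $0$, or give them the colors $1,\dots,\kappa-1$ in order. Hence the new image contains $X\cup(X+\beta')$. If the complement of $X$ has density $\eta$, then the complement of this union has density $\eta^2$ on average over $\beta'$. Starting from $\eta\leq1/2$, after $\lfloor\log(\kappa\log w)\rfloor+1$ rounds the complement has density less than $w^{-\kappa}$, so it is empty.
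\end{proof}

\section{Surjectivity}\label{sec:surj}

Here we construct the sets $S_c$ required in Proposition~\ref{prop:criterion}(1). One coordinate of $\Z^r$ will have a long range, of size roughly $k^{g/(k-1)}$. There will be $O(\ell)$ other coordinates, each with range $O(k)$.

\subsection{Half of the rank}

\begin{lem}\label{lem:half}
  Let $n$ and $w$ be as in Lemma~\ref{lem:packing}. Let $S$ be the set of tuples in $\Z^2$ of the form
  \[ u_j=(k+1-2j,\;y_j-y_{j-1})\qquad(1\leq j\leq k), \]
  where $y_0=y_k=0$ and $y_1,\dots,y_{k-1}\in\{0,\dots,w-1\}$. These tuples have sum zero, and $\rho_n(S)\geq k^n/2$.
\end{lem}

\begin{proof}
  Choose $\beta$ by Lemma~\ref{lem:packing}, and let $\zeta=e^{2\pi i/w}$. Take $q=0$ and $b_i(v)=s^{v_1}\zeta^{\beta_iv_2}$. The first coordinates of $u_1,\dots,u_k$ are strictly decreasing and do not depend on $u\in S$. By Lemma~\ref{lem:leading}, we can multiply each column of the matrix~\eqref{eq:q0} by a power of $s$ so that, as $s\to\infty$, the entry in position $(u,f)$ tends to
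  \[ \prod_i\zeta^{\beta_iy_{f(i)}}=\zeta^{\sigma_\beta(f)\cdot(y_1,\dots,y_{k-1})}. \]
  The limiting columns are characters of $(\Z/w)^{k-1}$. At least $k^n/2$ of them are distinct, and distinct characters are linearly independent.
\end{proof}

\subsection{Squaring the defect}

\begin{lem}\label{lem:square}
  Let $S$ be a finite set of tuples in $\Z^r$ with sum zero. Let $S'$ consist of the following tuples in $\Z^{r+1}$, for all $u\in S$:
  \[ \big((u_1,0),\dots,(u_k,0)\big),\qquad u'=\big((u_1,1),\dots,(u_{k-1},1),(u_k,1-k)\big). \]
  If $\rho_n(S)\geq(1-\eta)k^n$, then $\rho_n(S')\geq(1-\eta^2)k^n$.
\end{lem}

\begin{proof}
  Choose $q\neq0$ and $b$ so that the span $W\subset H(1)$ of the $F_u$ has dimension $\rho_n(S)$. Let $y\in T$ satisfy $y_i^k=q^{m_i}$ with $m\in\Z^n$. The formula $(U_yF)(z)=z^mF(yz)$ defines an automorphism of $H(1)$. Extend $b$ by setting $b(\be_{r+1})=y$. The last factor of $F_{u'}$ is then $\Theta(q^{-m}b(u_k)yz)$, which is a nonzero constant times $z^m\Theta(b(u_k)yz)$. So $F_{u'}$ is a nonzero multiple of $U_yF_u$, and
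  \[ \rho_n(S')\geq\dim(W+U_yW). \]

  The operators $U_y$ give the usual action of the Heisenberg group, which we recall. For $n=1$, fix a root $q^{1/2k}$. The space $H(1)$ has the basis
  \[ E_a=\sum_{m\equiv a\bmod k}q^{m(m-k)/2k}z^m\qquad(a\in\Z/k). \]
  If $y^k=1$ then $U_yE_a=y^aE_a$, and if $y=q^{1/k}$ then $U_yE_a=q^{(k-1)/2k}E_{a+1}$. For general $n$ we use the tensor product basis, and declare it orthonormal. After rescaling, we obtain from the $U_y$ a collection of $k^{2n}$ unitary operators $U$, namely the products of a shift of $(\Z/k)^n$ with a character of $(\Z/k)^n$. For any operator $X$, the average of $UXU^{-1}$ is the scalar $k^{-n}\tr X$.

  Let $\Pi$ be the orthogonal projection onto $W^\perp$. Averaging shows that $\tr(\Pi U\Pi U^{-1})\leq\eta^2k^n$ for some $U$. This is the trace of the positive semidefinite operator $\Pi U\Pi U^{-1}\Pi$, which is the identity on $W^\perp\cap UW^\perp=(W+UW)^\perp$. Hence $W+UW$ has codimension at most $\eta^2k^n$.
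\end{proof}

\begin{thm}[Surjectivity above the threshold]\label{thm:surj}
  Let $(A,L)$ be general of dimension $g$ and type $(1,\dots,1,d)$. If $\log_kd\geq g/(k-1)+C\ell$, then $\mu_k$ is surjective.
\end{thm}

\begin{proof}
  Let $J=\lfloor\log(g\log k)\rfloor+1$, so $J=O(\ell)$. Suppose first that $g>J+3$, and put $r=J+3$ and $n=g-r$. Choose an integer $w\geq k$ which satisfies the hypothesis of Lemma~\ref{lem:packing} and has $\log_kw\leq g/(k-1)+O(\ell)$. Start with the set in Lemma~\ref{lem:half}, and apply Lemma~\ref{lem:square} a total of $J$ times. Since $2^{-2^J}<k^{-n}$, we obtain a set $S$ of tuples in $\Z^{r-1}$, with sum zero, such that $\rho_n(S)=k^n$. We regard $\Z^{r-1}$ as a subgroup of $\Z^r$.

  Given $c\in\Z^r$, write $c=kc'+c''$ with $c''\in\{1,\dots,k\}^r$. Let $S_c$ be the set of tuples
  \[ \tilde u=(u_1+c',\ \dots,\ u_{k-1}+c',\ u_k+c'+c''),\qquad u\in S. \]
  They have sum $c$. Choose $q\neq0$ and $b\colon\Z^{r-1}\to T$ at which $\rho_n(S)$ is attained. As $c''_r\neq0$ and $T$ is divisible, we can extend $b$ to $\Z^r$ so that $b(c'')=1$. Then $F_{\tilde u}(z)=F_u(b(c')z)$, and therefore $\rho_n(S_c)=k^n$.

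  A difference $v$ of two entries of $\tilde u$ satisfies $|v_2|<3w$, and $|v_i|<3k$ for $i\neq2$. We apply Lemma~\ref{lem:lattice}(1) with $w_2=6w$ and all other $w_i$ equal to $6k$. This is allowed when $d\geq6w(6k)^{r-1}$, which follows from our hypothesis for large $C$. All of the tuples $\tilde u$ are then strictly minimal, and Proposition~\ref{prop:criterion}(1) applies.

  If $g\leq J+3$, take $r=g$ and $n=0$, and let $S_c$ consist of the single tuple $(c',\dots,c',c'+c'')$. Its generic rank is $1=k^n$. The hypothesis gives $d\geq(6k)^g$, and we conclude in the same way.
\end{proof}

\section{Injectivity}\label{sec:inj}

For injectivity we cannot select the tuples. In particular we must handle tuples whose entries are close to each other, or equal. The tool for this is a recursive bound on the number of elliptic factors needed to make a set of tuples independent.

\subsection{Questions and their cost}
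Let $S$ be a finite set of tuples in $\Z^r$ with the same sum. For a character $\chi\colon\Z^r\to\C^\times$, let $V(\chi)\subset\C^S$ be the span of the functions
\[ u\longmapsto e_m\big(\chi(u_1),\dots,\chi(u_k)\big),\qquad0\leq m<k. \]
This space contains the constants. In particular it contains the function with $m=k$, which is constant. Products of subspaces of $\C^S$ are formed using pointwise multiplication, and the empty product is the space of constants.

\begin{defn}
  The \emph{cost} of $S$ is the least $n$ such that $V(\chi_1)\cdots V(\chi_n)=\C^S$ for some characters $\chi_1,\dots,\chi_n$. It is infinite if there is no such $n$.
\end{defn}

If $n\geq\cost(S)$, then this equality holds for a dense open set of $(\chi_1,\dots,\chi_n)$, and~\eqref{eq:q0} shows that $\rho_n(S)=\#S$. A set with at most one element has cost zero.

\begin{defn}
  A map $p$ from $S$ to a set is a \emph{question of cost $h$} if there are characters $\chi_{1,s},\dots,\chi_{h,s}$ and nowhere vanishing functions $\omega_s$ on $S$, for $s\geq1$, with the following property: every function on $S$ which factors through $p$ is a limit, as $s\to\infty$, of elements of $\omega_sV(\chi_{1,s})\cdots V(\chi_{h,s})$.
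\end{defn}

\begin{lem}\label{lem:recursion}
  If $p$ is a question of cost $h$ and each fiber of $p$ has cost at most $n$, then $\cost(S)\leq h+n$.
\end{lem}

\begin{proof}
  A general product $V$ of $n$ spaces $V(\chi)$ restricts onto the space of all functions on each fiber of $p$. Hence $\C^S$ is spanned by the products of elements of $V$ with indicator functions of fibers. This remains true if the indicator functions are replaced by close approximations. For large $s$ we get $\omega_sV(\chi_{1,s})\cdots V(\chi_{h,s})V=\C^S$, and we can divide by $\omega_s$.
\end{proof}

Repeated use of the lemma has the following consequence. Suppose that an unknown $u\in S$ can be identified by a sequence of questions, each of which is posed on the set of tuples consistent with the earlier answers, and may depend on those answers. If the total cost is at most $n$ for every $u$, then $\cost(S)\leq n$. We will use two kinds of questions.

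\begin{lem}\label{lem:count}
  Let $\alpha\colon\Z^r\to\Z$ be linear and let $a\in\Z$. Then $p(u)=\#\{j:\alpha(u_j)>a\}$ is a question of cost $1$.
\end{lem}

\begin{proof}
  Let $\chi_s(v)=s^{\alpha(v)}$. For $\zeta\in\C^\times$, the function $u\mapsto\prod_j(1+\zeta s^{\alpha(u_j)-a-1/2})$ lies in $V(\chi_s)$. After division by $\prod_j\max(1,s^{\alpha(u_j)-a-1/2})$, it tends to $\zeta^{p(u)}$. As $\zeta$ varies, these limits span the functions which factor through $p$.
\end{proof}

\begin{lem}\label{lem:blocksums}
  Let $\alpha,y\colon\Z^r\to\Z$ be linear. Suppose that the multiset $\{\alpha(u_1),\dots,\alpha(u_k)\}$ does not depend on $u\in S$, and divide the entries of $u$ into blocks according to the value of $\alpha$. Suppose also that all the numbers $y(u_j)$, for $u\in S$, lie in a set of $W$ consecutive integers. Then the list of the sums of $y$ over the blocks is a question of cost at most
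  \[ (k-1)\log_k(kW)+Ck\log\big(k\log(kW)\big). \]
\end{lem}

\begin{proof}
  Let $\kappa\leq k$ be the number of blocks. If $\kappa=1$ then the answer is constant on $S$, so assume that $\kappa\geq2$. Order the blocks by decreasing $\alpha$, and let $Y_\nu(u)$ be the sum of $y$ over the first $\nu$ blocks. Put $w=kW$. Each $Y_\nu$ takes its values in a set of $w$ consecutive integers, and $Y_\kappa$ is constant. So the answer is determined by the class of $Y=(Y_1,\dots,Y_{\kappa-1})$ modulo $w$.

  Choose $\beta\in(\Z/w)^h$ by Lemma~\ref{lem:covering}. Since $(\kappa-1)/\log\kappa$ increases with $\kappa$, the number $h$ satisfies the stated bound. Let $\zeta=e^{2\pi i/w}$ and $\chi_{i,s}(v)=s^{\alpha(v)}\zeta^{\beta_iy(v)}$. We apply Lemma~\ref{lem:leading}, with $m$ the number of entries in the first $\nu$ blocks. The power of $s$ in that lemma does not depend on $u$. Thus $\zeta^{\beta_iY_\nu}$ is a limit of elements of $V(\chi_{i,s})$, for $0\leq\nu<\kappa$. Taking $\nu=f(i)$ and multiplying over $i$, we obtain the function $\zeta^{\sigma_\beta(f)\cdot Y}$ for every coloring $f$. Since $\sigma_\beta$ is surjective, these span all functions of $Y$ modulo $w$.
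\end{proof}

\subsection{Identifying a tuple}

\begin{prop}\label{prop:cost}
  Suppose that all entries of all tuples in $S$ lie in a box in $\Z^r$, each side of which consists of $W$ consecutive integers. Then
  \[ \cost(S)\leq r\Big((k-1)\log_k(kW)+Ck\log\big(k\log(kW)\big)\Big)+2k\lceil\log W\rceil. \]
\end{prop}

\begin{proof}
  We identify $u\in S$ in $r$ stages. At the start of stage $i$ we know the multiset of the truncations of the entries to their first $i-1$ coordinates. Call a maximal group of entries with the same truncation a \emph{block}, and let $\kappa_{i-1}$ be the number of blocks, so $1=\kappa_0\leq\kappa_1\leq\dots\leq\kappa_r\leq k$. The aim of stage $i$ is to find the multiset of $i$th coordinates in each block.

  On a finite box, the lexicographic order on any initial set of coordinates is induced by an integral linear form. This has two consequences. First, Lemma~\ref{lem:blocksums} applies to our blocks, with $y$ the $i$th coordinate. Second, for a given block and a given integer $a$, one question from Lemma~\ref{lem:count} tells us how many entries of the block have $i$th coordinate greater than $a$: we use the lexicographic order on the first $i$ coordinates, and subtract the known sizes of the higher blocks.

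  Stage $i$ has three steps.
  \begin{enumerate}
  \item[(a)] Using Lemma~\ref{lem:blocksums}, find the sum, and hence the mean, of the $i$th coordinates in each block.
  \item[(b)] For each block, count the entries whose $i$th coordinate exceeds the mean. This costs at most $k$ in total. If the count is zero, then all $i$th coordinates in the block equal the mean, and the block is finished. Otherwise they take at least two values.
  \item[(c)] In each unfinished block, find the $i$th coordinates with their multiplicities by bisection, halving only those intervals which are known to be occupied. If there are $j$ distinct values, this takes at most $j\lceil\log W\rceil$ counting questions.
  \end{enumerate}
  In~(c) we have $j\leq2(j-1)$, so this step costs at most $2(\kappa_i-\kappa_{i-1})\lceil\log W\rceil$. Over all stages it costs at most $2k\lceil\log W\rceil$. Adding the costs of~(a) and~(b) gives the result.
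\end{proof}

\begin{thm}[Injectivity below the threshold]\label{thm:inj}
  Let $(A,L)$ be general of dimension $g$ and type $(1,\dots,1,d)$. If $\log_kd\leq g/(k-1)-C(\ell+\sqrt{\ell\log d}\,)$, then $\mu_k$ is injective.
\end{thm}

\begin{proof}
  We may assume that $d\geq2$. Put $D=\log d$; the hypothesis implies that $D\leq g$. Let $r=\lceil\sqrt{D/\ell}\,\rceil$, and apply Lemma~\ref{lem:lattice}(2) with all $w_i$ equal to $\lceil d^{1/r}\rceil$. For each $c$, the set $S_c$ of minimal tuples with sum $c$ satisfies the hypothesis of Proposition~\ref{prop:cost}, with $W=\lceil d^{1/r}\rceil+3\leq5d^{1/r}$. We have
  \begin{align*}
    r\log_k(kW)&\leq\log_kd+4r, & \log\big(k\log(kW)\big)&=O(\ell),\\
    r\ell&\leq\ell+\sqrt{\ell D}, & \log W&\leq\sqrt{\ell D}+3.
  \end{align*}
  It follows that
  \[ r+\cost(S_c)\leq(k-1)\Big(\log_kd+O\big(\ell+\sqrt{\ell D}\,\big)\Big), \]
  and the right side is at most $g$ for large $C$. With $n=g-r$ we obtain $\rho_n(S_c)=\#S_c$, so Proposition~\ref{prop:criterion}(2) applies.
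\end{proof}

\section{Application to Hilbert functions}\label{sec:app}

We now fix $g\geq2$ and $d$, and let $k$ vary. As before, $(A,L)$ is general of dimension $g$ and type $(1,\dots,1,d)$.

\subsection{Regularity}
The first result reduces the problem to the degrees $k\leq g+1$.

\begin{prop}\label{prop:reg}
  Suppose that $\log d\geq C\log^2g$. Then $\mu_k$ is surjective for all $k\geq g+1$, and the ideal sheaf of $A\subset\bP^{d-1}$ has Castelnuovo--Mumford regularity exactly $g+2$.
\end{prop}

\begin{proof}
  Theorem~\ref{thm:surj} shows that $\mu_{g+1}$ is surjective. The bundle $L^{g+1}$ is very ample by the theorem of Lefschetz, so $L$ embeds $A$ in $\bP^{d-1}$. Let $\mathcal I$ be the ideal sheaf. We have $H^1(\mathcal I(g+1))=0$. For $i\geq2$, the group $H^i(\mathcal I(g+2-i))$ is a quotient of $H^{i-1}(A,L^{g+2-i})$. This vanishes by ampleness if $i\leq g+1$, and by dimension otherwise. Thus $\mathcal I$ is $(g+2)$-regular, and Mumford's theorem~\cite[Theorem~1.8.3]{Laz} gives $H^1(\mathcal I(k))=0$ for all $k\geq g+1$. Finally, $\mathcal I$ is not $(g+1)$-regular, because $H^{g+1}(\mathcal I)\cong H^g(A,\mathcal O_A)\neq0$.
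\end{proof}

\subsection{Maximal rank}
Put $D=\log d$ and $\Phi(k)=g\log k/(k-1)$. The function $\Phi$ is decreasing for $k>1$. If $2\leq k\leq g+1$, then $\log k\leq2\log g$ and $\ell\leq3\log g$. For such $k$ and for $D\geq\log g$, Theorems~\ref{thm:surj} and~\ref{thm:inj} give
\begin{equation}\label{eq:window}
  \begin{aligned}
    \Phi(k)\leq D-E&\implies\mu_k\text{ is surjective},\\
    \Phi(k)\geq D+E&\implies\mu_k\text{ is injective},
  \end{aligned}
\end{equation}
where $E=C_0\sqrt D\,\log^{3/2}g$ and $C_0$ is an absolute constant.

\begin{thm}[Maximal rank outside one degree]\label{thm:maxrank}
  If $\log d\geq Cg^{2/3}\log^2g$, then there is at most one $k$ for which $\mu_k$ is neither injective nor surjective.
\end{thm}

\begin{proof}
  For large $C$, Proposition~\ref{prop:reg} applies and $E\leq D/2$. Suppose that maximal rank fails in two degrees $k<k'$. Then $k'\leq g+1$, and by~\eqref{eq:window} both $\Phi(k)$ and $\Phi(k')$ are within $E$ of $D$. Hence $\Phi(k)\geq D/2$ and $\Phi(k)-\Phi(k+1)<2E$. The first inequality gives $k\leq8g\log g/D$.

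  We have $(k-1)\log(1+1/k)\leq\frac35\log k$. For $k\leq5$ this is a direct check, and for $k\geq6$ the left side is less than $\log e$. Therefore
  \begin{align*}
    \Phi(k)-\Phi(k+1)&=g\,\frac{\log k-(k-1)\log(1+1/k)}{k(k-1)}\\
    &\geq\frac{2\Phi(k)}{5k}\geq\frac{D^2}{40\,g\log g}.
  \end{align*}
  It follows that $D^{3/2}<80\,C_0\,g\log^{5/2}g$, which contradicts the hypothesis when $C$ is large.
\end{proof}

\begin{cor}\label{cor:exp}
  Let $y>1$ be a real number which is not of the form $k^{1/(k-1)}$ with $k\geq2$ an integer, and let $d=\lfloor y^g\rfloor$. If $g$ is sufficiently large in terms of $y$, then the Hilbert function of $A\subset\bP^{d-1}$ is
  \[ k\longmapsto\min\left\{\binom{d+k-1}k,\ k^gd\right\}\qquad(k\geq1). \]
\end{cor}

\begin{proof}
  The numbers $\log k/(k-1)$ tend to zero, so they stay a positive distance from $\log y$. Hence $|\Phi(k)-D|$ is bounded below by a positive multiple of $g$, uniformly in $k$, whereas $E=o(g)$. Now use~\eqref{eq:window} and Proposition~\ref{prop:reg}.
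\end{proof}

\begin{eg}
  We have $4^{1/3}<8/5<3^{1/2}$. So for large $g$ and $d=\lfloor(8/5)^g\rfloor$, the variety $A\subset\bP^{d-1}$ lies on no cubic hypersurface, and the hypersurfaces of each degree $k\geq4$ cut out a complete linear system on it.
\end{eg}

\subsection{Smaller polarizations}
Below the range of Theorem~\ref{thm:maxrank}, our bounds may leave several degrees undecided. They still locate the transition asymptotically.

\begin{cor}
  Let $g\to\infty$, and let $d$ vary so that $\log d/\log^3g\to\infty$ and $\log d=o(g)$. Let $k_0>1$ be the real solution of $k_0^{g/(k_0-1)}=d$. Then the least degree of a hypersurface containing $A\subset\bP^{d-1}$, and the least $k\geq2$ for which $\mu_k$ is surjective, are both $(1+o(1))k_0$.
\end{cor}

\begin{proof}
  We have $\Phi(k_0)=D$, and the hypotheses give $k_0\to\infty$, $k_0=o(g)$ and $E=o(D)$. For fixed $\epsilon\in(0,1)$, the ratio $\Phi((1\pm\epsilon)k_0)/D$ tends to $1/(1\pm\epsilon)$. By~\eqref{eq:window} and~(**), for large $g$ the map $\mu_k$ is injective and not surjective when $2\leq k\leq(1-\epsilon)k_0$. For the same reasons, it is surjective and not injective when $k=\lceil(1+\epsilon)k_0\rceil$.
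\end{proof}

\end{document}
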